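\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\de}{\mathrm d}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\newcommand{\step}[2]{\medskip\noindent\underline{\em Step #1} #2.\par\smallskip\noindent}
\numberwithin{equation}{section}

\begin{document}

\title[Circulation anomaly for the Navier--Stokes equations]
{Failure of Kelvin's circulation theorem in the inviscid limit of the unforced Navier--Stokes equations}
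\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that circulation along material loops need not be conserved in the inviscid limit of the three-dimensional periodic Navier--Stokes equations, even with no force and a fixed initial velocity. In a first example the datum lies in $W^{1,p}$ for every finite $p$, a straight material loop loses circulation, and a vortex tube splits in a time independent of the viscosity $\nu$. For straight loops in flows of the same symmetry the Osgood condition is the exact threshold, and under it we determine how long Kelvin's theorem survives. For bounded vorticity this time is of order $\log|\log\nu|$. In a second example the datum is in $C^{1/2}$ and the theorem fails on an open and dense set of loops, by an amount that we compute explicitly.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the limit $\nu\to0$ in the Cauchy problem
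\begin{equation}\label{NS}\tag{NS}
\begin{cases}
\partial_tu^\nu+(u^\nu\cdot\nabla)u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\\
\dive u^\nu=0,\\
u^\nu(0,\cdot)=u^\ini,
\end{cases}
\end{equation}
on $\T^3$, where $\T=\R/2\pi\Z$. There is no force, and $u^\ini$ does not depend on $\nu$. Let $\Phi^\nu_t$ be the flow of $u^\nu$. The circulation along the material loop issued from a closed $C^1$ curve $\gamma$ is
$$
\Gamma^\nu_t(\gamma):=\oint_{\Phi^\nu_t(\gamma)}u^\nu(t)\cdot\de l,\qquad
\Gamma_0(\gamma):=\oint_\gamma u^\ini\cdot\de l .
$$
Kelvin's theorem says that it is constant for smooth solutions of the Euler equations. This is why vortex tubes move with an ideal fluid and cannot reconnect. For \eqref{NS} the derivative of $\Gamma^\nu_t$ is $\nu\oint\Delta u^\nu\cdot\de l$, which tends to zero as long as the Euler solution is smooth.

Taylor's explanation of turbulent dissipation by vortex stretching \cite{Ta} assumes that this term stays negligible in rough flows too. Eyink \cite{Ey} argued that it does not, gave necessary conditions for a violation, and conjectured that circulation is then conserved only on average. Numerical support was given in \cite{CEWX}. To our knowledge, the violation has not been proved for any solution of \eqref{NS} with a continuous datum. Its counterpart for the energy has been obtained with a body force, see \cite{BDL,CP,JS}. The rigorous examples of vortex reconnection in \cite{ELP,CL0} are built on Beltrami fields of frequency $N$, and the topology changes on the diffusive time scale $1/(\nu N^2)$.

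Our aim is to prove that the violation occurs, in the following sense.

\begin{defn}
A continuous datum $u^\ini$ shows a circulation anomaly on the loop $\gamma$ at time $t$ if
$$\liminf_{\nu\to0}|\Gamma^\nu_t(\gamma)-\Gamma_0(\gamma)|>0.$$
\end{defn}

All our data have the form $u^\ini=(v^\ini,\theta^\ini)$, where the planar field $v^\ini$ and the scalar $\theta^\ini$ depend only on $x=(x_1,x_2)$. The solutions are then global, unique, and smooth for $t>0$. We write $\gamma_x:=\{x\}\times\T$ for the vertical loop over $x$.

We measure regularity in the classes of Yudovich \cite{Yu}. Throughout, $\Theta:[0,\infty)\to[1,\infty)$ is $C^1$, nondecreasing and concave, with $\Theta(p)=o(p)$. A divergence-free field $v$ on $\T^2$ belongs to $Y^\Theta$ if $\|\curl v\|_{L^p}\le C\Theta(p)$ for all $p\ge2$. Such a field lies in $W^{1,p}$ for every finite $p$, hence in $C^\alpha$ for every $\alpha<1$. The class fails the Osgood condition when
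\begin{equation}\label{nonosg}
\int_1^\infty\frac{\de p}{p\,\Theta(p)}<\infty ,
\end{equation}
as for $\Theta(p)=\log^2(e+p)$. Here is the first result.

\begin{thmA}[Circulation anomaly and reconnection]
Assume \eqref{nonosg}. There exist a steady planar Euler flow $\bar v\in Y^\Theta$, a time $T_0>0$ and a continuous strictly increasing function $\xi:[0,T_0]\to[0,1]$ with $\xi(0)=0$, such that the solutions of \eqref{NS} with datum $(\bar v,\theta^\ini)$ have the following properties.
\begin{itemize}
\item[(i)] The flow maps $\gamma_0$ onto itself, and for every smooth $\theta^\ini$,
\begin{equation}\label{limitlaw}
\lim_{\nu\to0}\Gamma^\nu_t(\gamma_0)=\tfrac12\,\Gamma_0(\gamma_{(\xi(t),0)})+\tfrac12\,\Gamma_0(\gamma_{(-\xi(t),0)})
\end{equation}
uniformly on $[0,T_0]$. In particular, $\theta^\ini=\cos x_1$ gives a circulation anomaly on $\gamma_0$ at every time $t\in(0,T_0]$.
\item[(ii)] There are a smooth $\theta^\ini$, two fluid particles and times $0<t_1<t_2<T_0$, all independent of $\nu$, for which the following holds. For every $c\in(0,1)$ and all small $\nu$, the particles lie in the same component of $\{u^\nu_3>c\}$ for $t\in[0,t_1]$, and in different components for $t\in[t_2,T_0]$. The flux of vorticity through the material surface $\{0<x_1<\pi,\ x_2=0\}$ equals $2\pi$ at $t=0$ and tends to zero, as $\nu\to0$, for $t\in[t_2,T_0]$.
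\end{itemize}
\end{thmA}

The components of $\{u_3^\nu>c\}$ are unions of vortex lines, and a smooth Euler flow would carry them along. Thus (ii) describes a vortex tube that is cut in a time independent of the Reynolds number. In \eqref{limitlaw} the circulation is the mean of the initial circulations on two loops, both of which $\bar v$ brings onto $\gamma_0$ at time $t$. This is the kind of averaged law conjectured in \cite{Ey} and proved at positive viscosity in \cite{CI}.

The starting point of the proof is the method of Ciampa and Luc\`a \cite{CL} for magnetic reconnection. It has two parts. Over a steady planar Euler flow, the third component of the field is a passive scalar. Moreover, derivatives of this scalar cost only a power of the diffusivity \cite[Theorem B]{CL}, so an efficient planar flow changes its pointwise values long before the diffusive time. We apply this to the third component of the velocity, which measures the circulation on vertical loops. Circulation is not considered in \cite{CL}, although faster vortex reconnection is mentioned there as a possible development.

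In \cite{CL} the speed comes from $L^2$ decay on the whole torus. We take it from compression at a stagnation point, which can be much faster. The new difficulty is that viscosity also acts on the planar flow, on the same scale as on the scalar, and under \eqref{nonosg} no Gr\"onwall estimate keeps this flow close to $\bar v$. We overcome it as follows.
\begin{itemize}
\item We choose $\bar v$ to minimize the energy among the rearrangements of its vorticity in a cell. This controls the viscous flow at distances larger than $\nu^{1/20}$ from the stagnation point.
\item At smaller distances we use only the sign of the vorticity, which prevents the strain from decreasing.
\item Two Lyapunov functions show that backward stochastic trajectories leave the stagnation point at once.
\end{itemize}

The second result shows that \eqref{nonosg} cannot be dropped, and it identifies the time at which Kelvin's theorem breaks down in every class. Set
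$$
T_\Theta(\nu):=\int_1^{|\log\nu|}\frac{\de p}{p\,\Theta(p)} .
$$
For bounded vorticity, $T_\Theta(\nu)=\log|\log\nu|$.

\begin{thmB}[Time of validity of Kelvin's theorem]\
\begin{itemize}
\item[(i)] Suppose that \eqref{nonosg} fails. For every $v^\ini\in Y^\Theta$ and every smooth $\theta^\ini$ there is $c>0$ such that
$$
\lim_{\nu\to0}\ \sup_{x\in\T^2}\ \sup_{t\le cT_\Theta(\nu)}|\Gamma_t^\nu(\gamma_x)-\Gamma_0(\gamma_x)|=0 .
$$
\item[(ii)] For every $\Theta$ there are $v^\ini\in Y^\Theta$, a smooth $\theta^\ini$, a point $x$ and $C>0$ such that $\Gamma_0(\gamma_x)=2\pi$ and, for small $\nu$,
$$
|\Gamma^\nu_t(\gamma_x)|\le C\nu\qquad\text{for } CT_\Theta(\nu)\le t\le|\log\nu| .
$$
\item[(iii)] Let $u^\ini=(-\sin x_1\cos x_2,\ \cos x_1\sin x_2,\ \sin x_1)$ and $x=(\pi/2,0)$. If $\nu<1$ and $t=\frac12|\log\nu|+s\in[0,\nu^{-1/2}]$, then
$$
|\Gamma^\nu_t(\gamma_x)-2\pi|\le Ce^{s},\qquad|\Gamma^\nu_t(\gamma_x)|\le Ce^{-s}.
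$$
\end{itemize}
\end{thmB}

So even for an analytic datum a fixed fraction of the circulation can be lost within a time window of bounded length, after a logarithmic delay.

The loops above lie in a symmetry plane of the flow. With a rougher datum the anomaly affects a generic loop. In this case the planar flow is a shear, as in \cite{CL}. Let
\begin{equation}\label{weier}
f(y):=\sum_{j\ge0}2^{-j/2}\cos(2^jy),\qquad g(y):=\sum_{j\ge0}2^{-j/2}\sin(2^jy),
\end{equation}
which belong to $C^{1/2}(\T)$, and let
$$
\kappa(s):=\sum_{j\ge0}k(4^js),\qquad k(\sigma):=e^{-\sigma}\,\frac{\sinh\sigma-\sigma}{\sigma^2}.
$$
The function $k$ is positive and $O(\min\{\sigma,\sigma^{-2}\})$, so $\kappa$ lies between two positive constants on $(0,1]$.

\begin{thmC}[Anomaly on generic loops]
Let $u^\ini=(f(x_2),\,0,\,g(x_2)+\sin x_1)$. For every loop $\gamma$ and every $T>0$,
\begin{equation}\label{generic}
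\Gamma^\nu_t(\gamma)-\Gamma_0(\gamma)=t^2\kappa(\nu t)\oint_\gamma\cos x_1\,\de x_2+O(\nu^{1/4}),\qquad 0<t\le T .
\end{equation}
The implicit constant depends only on $T$ and the length of $\gamma$. Hence there is a circulation anomaly at all positive times on an open and dense set of loops.

If instead $f,g$ are any functions in $C^\alpha(\T)$ with $\frac12<\alpha<1$, and $\sin x_1$ is replaced by any function in $C^1(\T^2)$, then $\Gamma^\nu_t(\gamma)-\Gamma_0(\gamma)=O(\nu^{\alpha-1/2})$.
\end{thmC}

The exponent $1/2$ is the one singled out in \cite{Ey}. In Theorems A and C the energy is conserved in the limit, so a circulation anomaly does not require an energy anomaly. Our sharpness statements concern only the classes of flows and loops named in them. We do not obtain an anomaly at a finite time from a smooth datum, which would require a singularity of the Euler equations.

Several ingredients come from earlier work. For $\Theta=1$ the flow $\bar v$ is that of Bahouri and Chemin \cite{BC}. Cellular steady states with vorticity unbounded along the separatrices were constructed by Elgindi and Huang \cite{EH}, and ours are a logarithmic variant. The stability argument is a viscous form of Arnold's method \cite{Ar}. The expansion of the velocity at a corner is that of Kiselev and \v Sver\'ak \cite{KS}, adapted to the torus in \cite{Zl}. The selection of extremal trajectories by a small noise goes back to \cite{BB}. The cancellation of opposite vorticities by a linear strain, which underlies Theorem B(iii), appears in the infinite-energy solutions of \cite{Ka}. Flows of the form used in Theorem C were introduced in \cite{DM}, and their inviscid limit was identified in \cite{BTW}. For the Osgood threshold in scalar transport by prescribed fields, see \cite{LLT}.

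\subsection*{Outline of the paper}
Section \ref{sec:prel} collects the basic formulas and two lemmas. In Section \ref{sec:pert} we construct $\bar v$ and control the viscous flow near it. Theorems A and B are proved in Section \ref{sec:scenario}, and Theorem C in Section \ref{sec:shear}.

\section{Preliminaries}\label{sec:prel}
Implicit constants never depend on $\nu$, and $B_r$ is the disc of radius $r$ about the origin. For $0<r<1$ we set
$$
\ell(r):=\log(1/r),\qquad L(r):=\ell(r)\,\Theta(\ell(r)),\qquad\mu(r):=rL(r).
$$
By concavity, $\Theta(ap)\le a\Theta(p)$ for $a\ge1$. Thus $L$ is decreasing, $L(r^a)\le a^2L(r)$ for $a\ge1$, and $\mu$ is increasing on $(0,e^{-4}]$. The substitution $p=\ell(r)$ turns $\de r/\mu(r)$ into $-\de p/(p\Theta(p))$.

\subsection{Flows with a passive third component}
The datum $(v^\ini,\theta^\ini)$ gives the solution $u^\nu=(v^\nu,\theta^\nu)$, where $v^\nu$ solves the planar Navier--Stokes equations and
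\begin{equation}\label{AD}\tag{AD}
\partial_t\theta^\nu+v^\nu\cdot\nabla\theta^\nu=\nu\Delta\theta^\nu,\qquad\theta^\nu(0,\cdot)=\theta^\ini .
\end{equation}
For all our data this solution is bounded, it is smooth for $t>0$, and $\|\nabla u^\nu(t)\|_{L^\infty}$ is locally integrable on $[0,\infty)$ for each fixed $\nu$. It is therefore the only Leray--Hopf solution, by weak-strong uniqueness, and $\Phi^\nu_t$ is a $C^1$ diffeomorphism.

Let $X^\nu_t$ be the flow of $v^\nu$. Then $\Phi^\nu_t$ maps $\gamma_x$ onto $\gamma_{X^\nu_t(x)}$, so
\begin{equation}\label{vert}
\Gamma^\nu_t(\gamma_x)=2\pi\,\theta^\nu(t,X^\nu_t(x)).
\end{equation}
The horizontal part of $\curl u^\nu$ is $(\partial_2\theta^\nu,-\partial_1\theta^\nu)$, so $\theta^\nu$ is constant on vortex lines. We also use the Feynman--Kac formula
\begin{equation}\label{FK}
\theta^\nu(t,x)=\E\,\theta^\ini(Y_t),\qquad
\de Y_s=-v^\nu(t-s,Y_s)\,\de s+\sqrt{2\nu}\,\de W_s,\quad Y_0=x,
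\end{equation}
where $W$ is a planar Brownian motion and $Y$ is lifted to $\R^2$.

We choose signs so that $\omega:=\partial_2v_1-\partial_1v_2$. A mean-free field is then $v=\nabla^\perp\psi:=(-\partial_2\psi,\partial_1\psi)$ with $-\Delta\psi=\omega$. The vorticity $\omega^\nu$ solves the equation in \eqref{AD}, so its $L^p$ norms do not increase. If $v^\ini\in Y^\Theta$, then $v^\nu$ is bounded in $C^{3/4}$ uniformly in $t$ and $\nu$. The Calder\'on--Zygmund and Morrey inequalities with $p=\ell(|x-y|)$ also give
\begin{equation}\label{modulus}
|v^\nu(t,x)-v^\nu(t,y)|\le C\mu(|x-y|)\qquad\text{for }|x-y|\le e^{-4}.
\end{equation}

\subsection{Gradient bounds}
We need the following pointwise counterpart of \cite[Theorem B]{CL}.

\begin{lem}\label{lem:grad}
Let $\theta$ solve \eqref{AD} with a smooth datum and a bounded drift $v$. Then
\begin{equation}\label{grad1}
\|\nabla\theta(t)\|_{L^\infty}\lesssim\|\nabla\theta^\ini\|_{L^\infty}+\nu^{-1}\|v\|_{L^\infty}\|\theta^\ini\|_{L^\infty}.
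\end{equation}
If $v$ is smooth and the symmetric part of $\nabla v$ has operator norm at most $1$, then
\begin{equation}\label{grad2}
\|\nabla\theta(t)\|^2_{L^\infty}\le\|\nabla\theta^\ini\|^2_{L^\infty}+\nu^{-1}\|\theta^\ini\|^2_{L^\infty}.
\end{equation}
\end{lem}

\begin{proof}
Let $G$ be the supremum of $|\nabla\theta|$ on a bounded time interval $[0,T]$. Duhamel's formula from the time $\max\{t-h,0\}$ and the maximum principle give
$$
G\le\|\nabla\theta^\ini\|_{L^\infty}+C(\nu h)^{-1/2}\|\theta^\ini\|_{L^\infty}+C(h/\nu)^{1/2}\|v\|_{L^\infty}G .
$$
Taking $h$ to be a small multiple of $\nu/\|v\|_{L^\infty}^2$ proves \eqref{grad1}. Under the second assumption, $(\partial_t+v\cdot\nabla-\nu\Delta)(\nu|\nabla\theta|^2+\theta^2)\le0$, and \eqref{grad2} follows from the maximum principle.
\end{proof}

\subsection{The velocity near a corner}
Let $Q:=(0,\pi)^2$. We call the lines $x_1\in\pi\Z$ and $x_2\in\pi\Z$ the walls. The next lemma is an $L^p$ version of the estimate in \cite{KS,Zl}.

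\begin{lem}\label{lem:corner}
Let $p\ge4$, let $\omega\in L^p(\T^2)$ be odd in $x_1$ and in $x_2$, and let $v=\nabla^\perp(-\Delta)^{-1}\omega$. For $0<r=|x|\le\frac12$,
$$
|v(x)-\Lambda(r)(-x_1,x_2)|\le Cr^{1-2/p}\|\omega\|_{L^p},\qquad
\Lambda(r):=\frac4\pi\int_{Q\cap\{2r<|y|<2\}}\frac{y_1y_2}{|y|^4}\,\omega(y)\,\de y,
$$
with an absolute constant $C$.
\end{lem}

\begin{proof}
Fix $r$ and write $(-\Delta)^{-1}\omega=\psi_1+\psi_2+\psi_3$ on $B_2$. Here $\psi_1$ and $\psi_2$ are the logarithmic potentials of the restrictions of $\omega$ to $|y|<2r$ and to $2r<|y|<2$. All three functions are odd in both variables.

The function $\psi_3$ is harmonic and $\nabla\psi_3(0)=0$, so $|\nabla\psi_3(x)|\lesssim r\|\omega\|_{L^1}$. H\"older's inequality gives $|\nabla\psi_1(x)|\lesssim r^{1-2/p}\|\omega\|_{L^p}$. Finally, the Taylor polynomial of degree two of $\psi_2$ at the origin is $\Lambda(r)x_1x_2$, and on $B_r$
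$$
|\nabla^3\psi_2|\lesssim\int_{2r<|y|<2}|y|^{-3}|\omega(y)|\,\de y\lesssim r^{-1-2/p}\|\omega\|_{L^p}.\qedhere
$$
\end{proof}

\section{Perturbative analysis}\label{sec:pert}
In this section $\Theta$ is arbitrary. We first build the steady flow, and then show that the viscous solution starting from it keeps the same strain near the origin.

\subsection{Construction of a reference solution}
Let $F(s):=\Theta(\log_+(1/s))$ for $s>0$. This function is nonincreasing, locally Lipschitz and at least $1$. Let $\psi_*:=\frac12\sin x_1\sin x_2$.

\begin{lem}\label{lem:steady}
There is $\bar\psi\in C^1(\T^2)$, odd in both variables and $C^2$ away from the walls, such that
$$
\bar\omega:=-\Delta\bar\psi=F(\bar\psi)\quad\text{and}\quad\bar\psi\ge\psi_*\qquad\text{in }Q .
$$
The field $\bar v:=\nabla^\perp\bar\psi$ is a steady Euler flow in $Y^\Theta$. Its strain $\bar\Lambda$, defined as in Lemma \ref{lem:corner}, satisfies $\bar\Lambda(r)\ge cL(r)$ for small $r$.
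\end{lem}

\begin{proof}
Since $\Theta(s)\le\Theta(p)(1+s/p)$ and $\|\log\psi_*\|_{L^p(Q)}\lesssim p$, we have $\|F(\psi_*)\|_{L^p(Q)}\lesssim\Theta(p)$. Let $\mathcal G$ be the inverse of the Dirichlet Laplacian $-\Delta$ on $Q$, and consider the closed convex set
$$
\mathcal K:=\{\psi\in C(\overline Q):\ \psi_*\le\psi\le\mathcal GF(\psi_*)\}.
$$
For $\psi\in\mathcal K$ we have $-\Delta\psi_*\le1\le F(\psi)\le F(\psi_*)$. Thus $\psi\mapsto\mathcal GF(\psi)$ maps $\mathcal K$ into itself. This map is continuous by dominated convergence, and its range is bounded in $W^{2,4}$. Schauder's theorem gives a fixed point $\bar\psi$, which we extend by odd reflection. Then $\bar v\in Y^\Theta$, and $\bar\psi$ is $C^2$ inside the cells by interior regularity. Moreover $\bar\omega\bar v=\nabla^\perp\int_0^{|\bar\psi|}F(s)\,\de s$ is divergence-free, so $\bar v$ is steady.

Let $r$ be small. If $y\in Q$ and $|y|\le\sqrt r$, then $\bar\psi(y)\le C\sqrt r\le r^{1/4}$, and so $\bar\omega(y)\ge\frac14\Theta(\ell(r))$. Integrating over $2r<|y|<\sqrt r$ gives the bound on $\bar\Lambda$.
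\end{proof}

The function $\bar\psi$ vanishes exactly on the walls. Since $\bar\psi\ge\psi_*$ in $Q$,
\begin{equation}\label{signs}
\bar v_1(r,0)<0<\bar v_2(0,r)\qquad\text{for }0<r<\pi .
\end{equation}

\subsection{Stability estimates}
Let $v^\nu$ be the planar Navier--Stokes solution with datum $\bar v$. By uniqueness $\omega^\nu$ is odd in both variables, so $v^\nu$ is tangent to the walls and $v^\nu(t,0)=0$. In $Q$ we have $\omega^\nu(t)=S_t\bar\omega$, where $S_t$ is the solution operator of the linear equation \eqref{AD} with zero Dirichlet condition. This operator preserves positivity, satisfies $S_t1\le1$, and does not increase the integral of a nonnegative function. In particular $\omega^\nu\ge0$ in $Q$.

\begin{lem}\label{lem:stab}
For small $\nu$ and $0\le t\le|\log\nu|$, we have $\|v^\nu(t)-\bar v\|_{L^\infty}\le\nu^{1/20}$.
\end{lem}

\begin{proof}
All integrals are over $Q$. The energy does not increase, so
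\begin{equation}\label{energy}
\int|v^\nu-\bar v|^2\le2\int\bar v\cdot(\bar v-v^\nu)=2\int\bar\psi\,(\bar\omega-\omega^\nu).
\end{equation}
Since $F$ is continuous and nonincreasing, each set $A_\lambda:=\{\bar\omega>\lambda\}\cap Q$ has the form $\{\bar\psi<s_\lambda\}\cap Q$ with $s_\lambda\in[0,\infty]$. Put $s:=\min\{s_\lambda,\|\bar\psi\|_{L^\infty}\}$ and $\varphi:=S_t\mathbf 1_{A_\lambda}$. Then $0\le\varphi\le1$, so $(\bar\psi-s)(\mathbf 1_{A_\lambda}-\varphi)\le0$. Hence
$$
\int\bar\psi\,(\mathbf 1_{A_\lambda}-\varphi)\le s\int(\mathbf 1_{A_\lambda}-\varphi)\le\|\bar\psi\|_{L^\infty}\int(\mathbf 1_{A_\lambda}-\varphi).
$$
We integrate over $\lambda>0$ and use \eqref{energy} to obtain
\begin{equation}\label{massloss}
\int|v^\nu-\bar v|^2\le2\|\bar\psi\|_{L^\infty}\int(\bar\omega-\omega^\nu).
\end{equation}

The last integral is the vorticity lost through the walls. Take $\chi(x)=\chi_0(x_1)\chi_0(x_2)$, where $\chi_0\in C_c^\infty((0,\pi);[0,1])$ equals $1$ on $[\sqrt\nu,\pi-\sqrt\nu]$ and $|\chi_0^{(j)}|\lesssim\nu^{-j/2}$ for $j=1,2$. The layer $\{\chi\ne1\}$ has area $O(\sqrt\nu)$. By the $L^8$ bound, the integrals of $\bar\omega$ and $\omega^\nu$ over this layer are $O(\nu^{7/16})$. Since $v^\nu$ is bounded in $C^{3/4}$ and tangent to the walls, $|v^\nu\cdot\nabla\chi|\lesssim\nu^{-1/8}$. Therefore
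$$
\Big|\frac{\de}{\de t}\int\omega^\nu\chi\Big|=\Big|\int\omega^\nu(v^\nu\cdot\nabla\chi+\nu\Delta\chi)\Big|\lesssim\nu^{5/16},
$$
and
$$
\int(\bar\omega-\omega^\nu)\le\int\bar\omega(1-\chi)+\int(\bar\omega-\omega^\nu)\chi\lesssim(1+t)\nu^{5/16}\lesssim\nu^{1/4}.
$$
By \eqref{massloss}, $\|v^\nu-\bar v\|_{L^2}\lesssim\nu^{1/8}$. The inequality $\|w\|_{L^\infty}\lesssim\|w\|_{L^2}^{3/7}\|w\|_{C^{3/4}}^{4/7}$ now gives $\|v^\nu-\bar v\|_{L^\infty}\lesssim\nu^{3/56}$, and $3/56>1/20$.
\end{proof}

The next statement extends this control below the scale $\nu^{1/20}$. For convenience we set $v^\nu(t):=\bar v$ for $t<0$.

\begin{prop}\label{prop:strain}
There are $c_0,C_0>0$ and $\delta_0\in(0,e^{-4}]$ such that the following holds for small $\nu$ and all $t\le|\log\nu|$. If $r=|x|\le\delta_0$ and $r_\nu:=\max\{r,\nu^2\}$, then
$$
v^\nu(t,x)=\Lambda\,(-x_1,x_2)+\mathrm e,\qquad\Lambda\ge c_0L(r_\nu),\qquad|\mathrm e|\le C_0\,r_\nu\Theta(\ell(r_\nu)),
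$$
where $\Lambda$ and $\mathrm e$ depend on $\nu$, $t$ and $x$. Moreover $\Lambda\ge8$, and $|\mathrm e|\le\Lambda r/5$ when $r\ge\nu^2$.
\end{prop}

\begin{proof}
At $x=0$ we take $\mathrm e=0$ and any large $\Lambda$. Otherwise let $\Lambda=\Lambda^\nu(t,r)$ be given by Lemma \ref{lem:corner}. The choice $p=\ell(r_\nu)$ gives the bound on $\mathrm e$.

Suppose that $r\ge\nu^{1/20}$. We apply Lemma \ref{lem:corner} to $v^\nu$ and to $\bar v$ at the point $(r,0)$. By Lemma \ref{lem:stab},
$$
r\,|\Lambda^\nu(t,r)-\bar\Lambda(r)|\le\nu^{1/20}+Cr\Theta(\ell(r))\lesssim r\Theta(\ell(r)).
$$
Since $\bar\Lambda(r)\ge c\,\ell(r)\Theta(\ell(r))$, we get $\Lambda^\nu(t,r)\ge\frac c2L(r)$ if $\delta_0$ is small.

Suppose that $r<\nu^{1/20}$. The function $\Lambda^\nu(t,\cdot)$ is nonincreasing, because $\omega^\nu\ge0$ in $Q$. Thus
$$
\Lambda^\nu(t,r)\ge\tfrac c2L(\nu^{1/20})\ge\tfrac c{3200}L(\nu^2)\ge\tfrac c{3200}L(r_\nu).
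$$
The last two assertions follow by decreasing $\delta_0$ until $c_0\ell(\delta_0)\ge8+5C_0$.
\end{proof}

\section{The reconnection scenario}\label{sec:scenario}
We keep the notation of Section \ref{sec:pert} and set $T_0:=1/\|\bar v\|_{L^\infty}$. For $t\in[0,T_0]$, the process $Y$ of \eqref{FK} is now defined for all $s\in[0,T_0]$. Its generator is $\Lc=-v^\nu(t-s)\cdot\nabla+\nu\Delta$. Let $\sigma_\delta$ be the first time at which $|Y_s|=\delta$, with $\sigma_\delta=\infty$ if there is none. The main estimate says that $Y$ does not linger at the origin.

\begin{lem}\label{lem:escape}
Assume \eqref{nonosg}. For every $\e\in(0,T_0)$,
$$
\lim_{\delta\to0}\ \limsup_{\nu\to0}\ \sup\ \Pb(\sigma_\delta>\e)=0,
$$
where the supremum is over $t\in[0,T_0]$ and over starting points $(a,0)$ with $|a|<\delta$.
\end{lem}

\begin{proof}
Fix $K\ge1$ and $\delta\le\delta_0$, and let $\nu$ be small depending on $K$. We work in $B_\delta$ and use Proposition \ref{prop:strain}.

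\step{1}{Confinement to a cone}
Let $V:=x_1^2-\frac12x_2^2$. Then
$$
\Lc V=\Lambda(2x_1^2+x_2^2)-\mathrm e\cdot\nabla V+\nu\ge\Lambda r^2-2r|\mathrm e|+\nu .
$$
The term $2r|\mathrm e|$ is at most $\Lambda r^2/2$ if $r\ge\nu^2$, and at most $\nu$ if $r<\nu^2$. Thus $\Lc V\ge4r^2\ge|\nabla V|^2$, and
$$
\Lc\,e^{-V/\nu}=\nu^{-1}e^{-V/\nu}\big(|\nabla V|^2-\Lc V\big)\le0 .
$$
We have $V(Y_0)\ge0$. By optional stopping, $V(Y_s)$ reaches $-K\nu$ before $\min\{\sigma_\delta,T_0\}$ with probability at most $e^{-K}$. Let $\sigma$ be the minimum of this hitting time, $\sigma_\delta$ and $T_0$. Then
\begin{equation}\label{split}
\Pb(\sigma_\delta>\e)\le e^{-K}+\e^{-1}\E\sigma .
\end{equation}

\step{2}{Growth inside the cone}
Let $q:=x_1^2$. Up to the time $\sigma$, the process stays in the region $r^2\le3q+2K\nu$. There $r_\nu^2\le(q+\nu)^{1/2}$, and so
$$
\Lambda\ge c_1L(q+\nu),\qquad c_1:=c_0/16 .
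$$
We have $\Lc q=2\Lambda q-2x_1\mathrm e_1+2\nu$. If $q\ge K\nu$, then $\nu^2\le r\le\sqrt{5q}$, and so $2|x_1||\mathrm e|\le\Lambda q$. If $q<K\nu$, then $r_\nu^2\le5K\nu$, and
$$
2|x_1||\mathrm e|\le\Lambda q+\frac{|\mathrm e|^2}\Lambda
\le\Lambda q+\frac{5KC_0^2}{c_0}\,\frac{\Theta(\ell(r_\nu))}{\ell(r_\nu)}\,\nu\le\Lambda q+\nu,
$$
because $\Theta(p)=o(p)$. In both cases
\begin{equation}\label{growth}
\Lc q\ge c_1m(q)+\nu,\qquad m(q):=qL(q+\nu).
\end{equation}

\step{3}{The exit time}
Let $A:=8/c_1$ and
$$
\phi(q):=\int_0^q\frac{\de q'}{m(q')+A\nu}.
$$
Since $L$ is decreasing, $qm'(q)\le m(q)$. As $|\nabla q|^2=4q$,
$$
\nu\phi''|\nabla q|^2=-4\nu qm'(\phi')^2\ge-\frac{4\nu m}{m+A\nu}\,\phi'\ge-\frac{c_1}2m\phi' .
$$
Together with \eqref{growth} this gives
$$
\Lc\,\phi(q)\ge\frac{\frac12c_1m+\nu}{m+A\nu}\ge\frac{c_1}8 .
$$
Dynkin's formula yields $\E\sigma\le A\,\phi(\delta^2)$. Splitting the integral at $q=\nu$, we find
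$$
\phi(\delta^2)\le\frac{\log(1+L(2\nu)/A)}{L(2\nu)}+\int_{\ell(2\delta^2)}^\infty\frac{\de p}{p\,\Theta(p)} .
$$
The first term vanishes as $\nu\to0$. The second vanishes as $\delta\to0$, by \eqref{nonosg}. We conclude from \eqref{split} by letting $\nu\to0$, then $\delta\to0$, then $K\to\infty$.
\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem A]
Lemmas \ref{lem:corner} and \ref{lem:steady} give $|\bar v_1(r,0)|\gtrsim\mu(r)$ for small $r$. By \eqref{nonosg} and \eqref{signs}, the travel time
$$
\tau(r):=\int_0^r\frac{\de s}{|\bar v_1(s,0)|},\qquad0\le r<\pi,
$$
is finite and strictly increasing. Let $\xi:=\tau^{-1}$. Since $\tau(1)\ge T_0$, we have $\xi(T_0)\le1$.

\step{1}{Limit paths}
Take sequences $\nu_n\to0$, $t_n\to t$ in $[0,T_0]$, and starting points $x_n\to x$. The drifts in \eqref{FK} converge uniformly to $-\bar v$, by Lemma \ref{lem:stab}. Hence the laws of $Y$ are tight in $C([0,T_0];\R^2)$, and every limit law is carried by solutions of
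\begin{equation}\label{ode}
\dot y=-\bar v(y),\qquad y(0)=x .
\end{equation}
Such a solution has length at most $1$, and $\bar\psi$ is constant along it because $\bar\psi\in C^1$.

If $x$ is not on a wall, the solution stays in a compact set near which $\bar v$ is Lipschitz, so it is unique. Let $\bar X_t$ be the flow of $\bar v$ off the walls. Then \eqref{FK} gives
\begin{equation}\label{interior}
\theta^{\nu_n}(t_n,x_n)\to\theta^\ini(\bar X_t^{-1}(x)).
\end{equation}

\step{2}{The circulation on the axis}
Let $x_n=(a_n,0)$ and $a_n\to a$, with $|a|\le\pi/2$. A solution of \eqref{ode} stays on the walls and inside $B_\pi$, hence on the coordinate axes. By \eqref{signs}, the field $-\bar v$ points toward the origin on the $x_2$-axis and away from it on the $x_1$-axis. So the solution stays on the $x_1$-axis, and $\tau(|y_1|)$ grows at unit speed whenever $y_1\neq0$.

If $a\ne0$ this determines the solution. If $a=0$, the solution waits at the origin for some time $s_*$ and then leaves. The set of paths with $\sup_{s\le\e}|y(s)|<\delta$ is open, so
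$$
\Pb(s_*\ge\e)\le\liminf_{n\to\infty}\Pb(\sigma_\delta>\e)\qquad\text{for every }\delta>0 .
$$
Lemma \ref{lem:escape} shows that $s_*=0$ almost surely. In both cases
\begin{equation}\label{wallpath}
y_2(s)=0,\qquad|y_1(s)|=\xi(\tau(|a|)+s).
\end{equation}

If $a_n=0$ for all $n$, the law of $Y$ is invariant under $x_1\mapsto-x_1$. The two paths $y_1=\pm\xi$ then have probability $\frac12$ each. Since $X^\nu_t(0)=0$, formulas \eqref{vert} and \eqref{FK} give \eqref{limitlaw}. The convergence is uniform because the sequence $t_n$ was arbitrary. For $\theta^\ini=\cos x_1$ the limit is $2\pi\cos\xi(t)$, which is less than $\Gamma_0(\gamma_0)=2\pi$ for $t>0$. This proves (i).

\step{3}{Small times}
Fix $\delta>0$ with $2\delta<\frac\pi2-1$ and $t_2:=\tau(2\delta)<T_0$. Let $t_1:=\delta T_0/4$, which is less than $t_2$. Let $\theta^\ini$ be smooth with values in $[0,1]$, equal to $1$ on $B_\delta$ and to $0$ outside $B_{2\delta}$. Consider the particles starting over the points $p_\pm:=(\delta/4,\pm\delta/4)$.

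For $t\le t_1$ and small $\nu$, both $X^\nu_t(p_\pm)$ lie in $B_{2\delta/3}$. Every solution of \eqref{ode} that starts in the closure of this disc stays in $B_\delta$ up to the time $t_1$. By Step 1, $\theta^\nu\to1$ uniformly on $[0,t_1]\times B_{2\delta/3}$. So the two particles lie in the same component of $\{\theta^\nu>c\}$.

\step{4}{Later times}
Let $t\in[t_2,T_0]$. By \eqref{wallpath}, a limit path that starts at $(a,0)$ with $|a|\le\pi/2$ is outside $B_{2\delta}$ at time $t$. A limit path that starts at any other point of the lines $x_2=0$ and $x_2=\pi$ is too short to reach that disc. Therefore $\theta^\nu\to0$ on these two lines, uniformly for $t\in[t_2,T_0]$.

On the other hand, $X^\nu_t(p_\pm)\to\bar X_t(p_\pm)$ uniformly on $[0,T_0]$, and \eqref{interior} gives $\theta^\nu(t,X^\nu_t(p_\pm))\to1$ uniformly. The two lines are invariant and they separate $p_+$ from $p_-$. So for small $\nu$ the particles lie in different components of $\{\theta^\nu>c\}$.

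Finally, the flux of $\curl u^\nu$ through $\{0<x_1<\pi,\ x_2=0\}$ is $2\pi(\theta^\nu(t,0,0)-\theta^\nu(t,\pi,0))$. It equals $2\pi$ at $t=0$ and tends to zero for $t\in[t_2,T_0]$.
\end{proof}

\begin{rem}
By \eqref{interior} and Lemma \ref{lem:stab}, $u^\nu(t)$ converges in $L^2$ to $(\bar v,\theta^\ini\circ\bar X_t^{-1})$, whose energy is constant. So no energy is dissipated in the limit. The limit does lose regularity. For $\theta^\ini=\cos x_1$, \eqref{wallpath} shows that its third component at $(a,0)$ is $\cos\xi(\tau(|a|)+t)$. Since $\tau(r)\gtrsim1/\Theta(\ell(r))$ by \eqref{modulus}, this function is not H\"older continuous at $a=0$ for any $t\in(0,T_0]$.
\end{rem}

\begin{proof}[Proof of Theorem B]
(i) Let $Y$ start at $X^\nu_t(x)$, and let $D_s:=|Y_s-X^\nu_{t-s}(x)|$. Since $T_\Theta(\nu)\le\log|\log\nu|$, the event $\sup_{s\le T_\Theta(\nu)}\sqrt{2\nu}\,|W_s|\le\nu^{1/4}$ has probability tending to $1$. Fix $\e\le e^{-4}$ and $t\le T_\Theta(\nu)$. On that event, and as long as $D\le\e$, estimate \eqref{modulus} gives
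$$
D_s\le\nu^{1/4}+C\int_0^s\mu(D_{s'})\,\de s' .
$$
By Osgood's lemma, $D$ cannot reach $\e$ before the time
$$
\frac1C\int_{\nu^{1/4}}^\e\frac{\de r}{\mu(r)}\ge\frac1C\big(T_\Theta(\nu)-C_\e\big).
$$
We may assume $C\ge1$. As $T_\Theta(\nu)\to\infty$, this time exceeds $T_\Theta(\nu)/(2C)$ for small $\nu$. The claim follows from \eqref{vert} and \eqref{FK}, with $c=1/(2C)$.

(ii) Take $v^\ini=\bar v$, $\theta^\ini=\sin x_1/\sin\delta_0$ and $x=(\delta_0,0)$. Then $\theta^\nu$ is odd in $x_1$, so it vanishes at the origin. We have $X_t^\nu(x)=(r(t),0)$ with $r(t)>0$. Proposition \ref{prop:strain} gives
$$
\dot r\le-\tfrac45c_0\,\mu(r)\qquad\text{whenever }\nu^2\le r\le\delta_0 .
$$
Hence $r(t)\le\nu^2$ for $CT_\Theta(\nu)\le t\le|\log\nu|$. At these times \eqref{grad1} gives $|\theta^\nu(t,X^\nu_t(x))|\lesssim\nu^{-1}\nu^2$, and we conclude by \eqref{vert}.

(iii) Here $v^\nu=e^{-2\nu t}v^\ini$, and the symmetric part of $\nabla v^\nu$ has norm at most $1$. With $D$ as in (i), It\^o's formula gives $\frac{\de}{\de s}\E D_s^2\le2\E D_s^2+4\nu$. Thus $\E D_t\le\sqrt{2\nu}\,e^t$, and the first estimate follows from \eqref{vert} and \eqref{FK}.

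For the second, $X^\nu_t(x)=(r(t),0)$ with $\dot r=-e^{-2\nu t}\sin r$. Therefore $\tan(r/2)\le e^{-t+\nu t^2}$, so that $r\lesssim e^{-t}$. Again $\theta^\nu$ vanishes at the origin, and \eqref{grad2} gives $|\theta^\nu(t,X_t^\nu(x))|\lesssim\nu^{-1/2}e^{-t}$.
\end{proof}

\section{The shear model with a rough profile}\label{sec:shear}
In this section the coordinates on $\T^3$ are $(x,y,z)$. Implicit constants may depend on $T$, on the datum and on the length of $\gamma$.

\begin{proof}[Proof of Theorem C]
We begin with a general datum
$$
u^\ini=\big(f(y),\,0,\,g(y)+\rho^\ini(x,y)\big),\qquad f,g\in C^\alpha(\T),\quad\rho^\ini\in C^1(\T^2),\quad\tfrac12\le\alpha<1 .
$$

\step{1}{The circulation in Lagrangian coordinates}
Let $f_t:=e^{\nu t\partial_y^2}f$ and $g_t:=e^{\nu t\partial_y^2}g$. The solution is $u^\nu=(f_t,0,g_t+\rho)$, where $\rho$ solves \eqref{AD} with drift $(f_t,0)$ and datum $\rho^\ini$. Its flow is
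$$
\Phi^\nu_t(x,y,z)=\Big(x+\int_0^tf_s(y)\,\de s,\ y,\ z+\int_0^tw_s(x,y)\,\de s\Big),
$$
where $w_t:=g_t+h_t$ and $h_t(x,y):=\rho\big(t,x+\int_0^tf_s(y)\,\de s,y\big)$. Let $W,W'$ be independent scalar Brownian motions. By \eqref{FK},
\begin{gather*}
h_t(x,y)=\E\,\rho^\ini\big(x+Z_t(y)+\sqrt{2\nu}\,W'_t,\ y+\sqrt{2\nu}\,W_t\big),\\
Z_t(y):=\int_0^t\big[f_{t-s}(y)-f_{t-s}(y+\sqrt{2\nu}\,W_s)\big]\,\de s .
\end{gather*}
The heat flow does not increase the $C^\alpha$ norm, and $\|f_s'\|_{L^\infty}\lesssim(\nu s)^{(\alpha-1)/2}$. Hence
\begin{equation}\label{Zbounds}
(\E|Z_t|^2)^{1/2}\lesssim\nu^{\alpha/2},\qquad|\partial_yZ_t|\lesssim\nu^{(\alpha-1)/2}.
\end{equation}
It follows that, for $0<s\le T$,
\begin{equation}\label{wbounds}
|f_s-f|+|w_s-w_0|\lesssim\nu^{\alpha/2},\qquad|f'_s|+|\nabla w_s|\lesssim(\nu s)^{(\alpha-1)/2}.
\end{equation}
Pulling the circulation back to $\gamma$ gives
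$$
\Gamma^\nu_t(\gamma)=\oint_\gamma(f_t\,\de x+w_t\,\de z)+\int_0^t\oint_\gamma(f_t\,\de f_s+w_t\,\de w_s)\,\de s .
$$
The forms $f_s\,\de f_s$ and $w_s\,\de w_s$ are exact, so
\begin{equation}\label{defect}
\Gamma^\nu_t(\gamma)-\Gamma_0(\gamma)=\int_0^t\oint_\gamma\big[(f_t-f_s)\,\de f_s+(w_t-w_s)\,\de w_s\big]\,\de s+O(\nu^{\alpha/2}).
\end{equation}
By \eqref{wbounds} the right-hand side is $O(\nu^{\alpha-1/2})$. This proves the last assertion of the theorem.

\step{2}{Expansion at the critical exponent}
Now let $f,g$ be as in \eqref{weier}, with $\alpha=\frac12$ and $\rho^\ini=\sin x$. The function $(f_t-f_s)f_s'$ is odd in $y$, so it has a periodic primitive and contributes nothing to \eqref{defect}.

We have $h_t=e^{-\nu t}\,\E\sin(x+Z_t)$ and
$$
a_t(y):=\E Z_t(y)=\int_0^t\big(f_s(y)-f_t(y)\big)\,\de s .
$$
Taylor's formula and \eqref{Zbounds} give
$$
h_t=\sin x+a_t\cos x+R_t,\qquad|R_t|+|\partial_xR_t|\lesssim\nu^{1/2},\qquad|\partial_yR_t|\lesssim1 .
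$$
The last bound holds because $|\cos(x+Z_t)-\cos x|\,|\partial_yZ_t|\lesssim\nu^{-1/4}|Z_t|$.

Put $b_t:=g_t+a_t\cos x$. Then $w_t-w_s=b_t-b_s+O(\nu^{1/2})$, and $\de w_s-\partial_yb_s\,\de y$ is a bounded form. Using \eqref{wbounds} again,
\begin{equation}\label{reduced}
\oint_\gamma(w_t-w_s)\,\de w_s=\oint_\gamma(b_t-b_s)\,\partial_yb_s\,\de y+O(\nu^{1/4}s^{-1/4}).
\end{equation}

\step{3}{The resonant terms}
Below, $N$ and $N'$ run over the powers $2^j$, $j\ge0$, and $\lambda:=\nu N^2$. We have
$$
b_t=\sum_NN^{-1/2}\big[e^{-\lambda t}\sin Ny+M_t(\lambda)\cos x\cos Ny\big],\qquad
M_t(\lambda):=\frac{1-e^{-\lambda t}}\lambda-te^{-\lambda t},
$$
with $0\le M_t(\lambda)\lesssim\min\{\lambda,\lambda^{-1}\}$. The coefficients of $b_t-b_s$ at frequency $N$ are $O(N^{-1/2}\min\{\nu N^2,1\})$. Those of $\partial_yb_s$ at frequency $N'$ are $O((N')^{1/2})$. For $s>0$ both series converge absolutely.

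Multiply the two series. Each term that depends on $y$ is a multiple of $\chi(x)e^{iny}$, where $\chi\in\{1,\cos x,\cos^2x\}$ and $|n|\ge\frac12\max\{N,N'\}$. Integration by parts gives $|\oint_\gamma\chi e^{iny}\,\de y|\lesssim1/|n|$. So these terms contribute at most a constant times
$$
\sum_{N,N'}\frac{N^{-1/2}\min\{\nu N^2,1\}\,(N')^{1/2}}{\max\{N,N'\}}
\lesssim\sum_N\frac{\min\{\nu N^2,1\}}N\lesssim\nu^{1/2}.
$$
The terms that do not depend on $y$ come from $N=N'$. Their sum is
$$
\frac{\cos x}2\sum_N\big[(M_t-M_s)e^{-\lambda s}-(e^{-\lambda t}-e^{-\lambda s})M_s\big]
=\frac{\cos x}2\sum_N\big[M_te^{-\lambda s}-M_se^{-\lambda t}\big].
$$
A direct integration gives
$$
\frac12\int_0^t\big[M_te^{-\lambda s}-M_se^{-\lambda t}\big]\,\de s
=\frac{1-e^{-2\lambda t}}{2\lambda^2}-\frac{te^{-\lambda t}}\lambda=t^2k(\lambda t).
$$
Summing over $N$ and using \eqref{defect} and \eqref{reduced}, we obtain \eqref{generic}.

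It remains to check that the condition $\oint_\gamma\cos x\,\de y\ne0$ is open and dense in the $C^1$ topology. Openness is clear. Every homotopy class contains a loop that satisfies the condition. Along the linear interpolation between this loop and any other loop of the class, the integral is analytic and not identically zero. This gives density.
\end{proof}

\begin{rem}
The formula for $h_t$ shows that $u^\nu$ converges uniformly on $[0,T]\times\T^3$ to $(f(y),0,g(y)+\sin(x-tf(y)))$. This Euler solution has constant energy. The particle trajectories also converge uniformly. The anomaly is produced by oscillations of the material loop at frequency $\nu^{-1/2}$, whose amplitude vanishes in the limit.
\end{rem}

\end{document}
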